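\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage, ytableau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\row}{\mathfrak{row}}
\newcommand{\lis}{\mathfrak{lis}}
\newcommand{\lds}{\mathfrak{lds}}
\newcommand{\C}{\mathcal{C}}
\ytableausetup{boxsize=1.5em, centertableaux}

\begin{document}
\title{Transversals and the shapes in a $K$-Knuth class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaetz, Mastrianni, Patrias, Peck, Robichaux, Schwein, and Tam conjectured that the shapes of the increasing tableaux in a $K$-Knuth class form a convex subset of Young's lattice.
We disprove this conjecture.
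For each $k\geq 3$, we determine every shape in an explicit class and find that $k-2$ shapes are missing from an interval with $2k-2$ elements.
The proofs use jeu de taquin and the Robinson--Schensted tableaux of the subwords that contain each letter exactly once.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{BS}, Buch and Samuel define $K$-Knuth equivalence, a congruence on words that mixes the Knuth relations with those of the $0$-Hecke monoid.
They show that it governs the $K$-theoretic jeu de taquin of Thomas and Yong~\cite{TY}.
Each class is a union of fibers of the Hecke insertion of Buch, Kresch, Shimozono, Tamvakis, and Yong~\cite{BKSTY}.
Unlike a Knuth class, it may contain several tableaux, and these may have different shapes.
This paper concerns the set $\Sigma(T)$ of straight shapes of the increasing tableaux equivalent to a given tableau $T$.

The set $\Sigma(T)$ has an algebraic meaning.
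Patrias and Pylyavskyy attach a symmetric function to each class, and $\Sigma(T)$ is its support in the basis of weak stable Grothendieck polynomials~\cite[Section~5]{PP}.
All shapes in $\Sigma(T)$ have the same number of rows and the same number of columns~\cite{TY}, but the remaining Greene invariants can vary.
The closest work to ours is that of Gaetz, Mastrianni, Patrias, Peck, Robichaux, Schwein, and Tam~\cite{GMPPRST}.
They give an algorithm that lists the classes on a given alphabet, and their computations for small alphabets support the following conjecture.

\begin{conj}[{\cite[Section~7]{GMPPRST}}]
\label{c:interval}
If $\lambda\subseteq\nu$ both belong to $\Sigma(T)$, then so does every shape in the interval $[\lambda,\nu]$ of Young's lattice.
\end{conj}

For a rectangle $R$ and a partition $\mu$, let $R-\mu$ be the shape obtained by removing $\mu_1$ boxes from the last row of $R$, $\mu_2$ boxes from the row above it, and so on.
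Our main result computes $\Sigma(T)$ for an infinite family of classes.

\begin{thm}
\label{t:main}
Let $k\geq 3$, and let $R$ be the rectangle with $k+2$ rows and $2k$ columns.
There is a standard Young tableau $Y$ such that
\[
\Sigma(Y)=\{R-(1),\ R-(2),\ \ldots,\ R-(k)\}\ \cup\ \{R-(k-1,1)\}.
\]
\end{thm}

The interval from $R-(k-1,1)$ to $R-(1)$ consists of the shapes $R-(j)$ and $R-(j,1)$ with $1\leq j\leq k-1$.
This gives the following consequence.

\begin{cor}
\label{c:false}
Conjecture~\ref{c:interval} is false.
For every $k\geq 3$, some $K$-Knuth class contains both endpoints of an interval of $2k-2$ shapes and omits exactly $k-2$ shapes of that interval.
\end{cor}

When $k=3$, the two endpoints are the shapes of the equivalent tableaux
\[
X=\begin{ytableau}
1&2&3&8&9&10\\
4&11&12&13&17&18\\
5&14&19&21&22&23\\
6&15&20&24&27\\
7&16&25&26
\end{ytableau}
\qquad\text{and}\qquad
Z=\begin{ytableau}
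1&2&3&8&9&10\\
4&8&12&13&17&18\\
5&11&14&17&22&23\\
6&15&19&21&24&27\\
7&16&20&25&26
\end{ytableau}\ .
\]
No tableau in their class has shape $(6,6,6,5,5)$.
We do not claim that $27$ letters is the least possible.

The tableau $Y$ consists of a small \emph{core} inside $k-1$ nested \emph{hooks}.
We show that the core can move a letter to a lower row and that each hook can repeat a letter.
The main step is to prove that the core and a hook are never changed at the same time.
To do so, we follow the \emph{transversals} of a word, which are its subwords containing each letter exactly once.
Classical tableau theory applies to transversals, and a single relation has only a limited effect on them.
Choosing one copy of each letter is similar to taking a genotype of a genomic tableau, in the sense of Pechenik and Yong~\cite{PY}.

Section~\ref{s:background} reviews $K$-Knuth equivalence and establishes two properties of transversals.
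In Section~\ref{s:construct}, we define $Y$ and produce a tableau of each shape listed in Theorem~\ref{t:main}.
In Section~\ref{s:exclude}, we prove that no other shape occurs.

\section{$K$-Knuth equivalence and transversals}
\label{s:background}

We first collect the known results that we need, both for arbitrary words and for words with distinct letters.
We then relate the two settings.

\subsection{Increasing tableaux and $K$-Knuth equivalence}
We draw shapes in English notation, and $(i,j)$ is the box in row $i$ and column $j$.
A tableau is \emph{increasing} if its entries strictly increase along rows and down columns.
Tableaux are increasing and of straight shape unless we call them skew.
The \emph{row word} $\row(T)$ lists the rows of $T$ from bottom to top, each from left to right.
The \emph{column word} lists the columns from left to right, each from bottom to top.

\begin{defn}[{\cite[Definition~5.3]{BS}}]
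\emph{$K$-Knuth equivalence} is the congruence $\equiv$ on words generated by the following relations, where $a<b<c$:
\[
aa\equiv a,\qquad aba\equiv bab,\qquad bac\equiv bca,\qquad acb\equiv cab.
\]
The first two relations hold for all letters $a$ and $b$.
For tableaux, $T\equiv T'$ means that $\row(T)\equiv\row(T')$.
\end{defn}

For a set of letters $I$, we write $w|_I$ and $T|_I$ for the result of deleting all letters outside $I$.
We write $\lis(w)$ and $\lds(w)$ for the greatest lengths of a strictly increasing and a strictly decreasing subsequence of $w$.
In the row word of a skew tableau, a strictly increasing subsequence meets each column at most once, and a strictly decreasing subsequence moves to a higher row at each step.
In particular, a tableau $T$ has $\lis(\row(T))$ columns and $\lds(\row(T))$ rows.

\begin{thm}
\label{t:known}
\
\begin{enumerate}
\item \emph{\cite[Lemma~5.5]{BS}} If $w\equiv w'$ and $I$ is an interval, then $w|_I\equiv w'|_I$.
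\item \emph{\cite[Theorem~6.1]{TY}, \cite[Section~2]{PP}} If $w\equiv w'$, then $\lis(w)=\lis(w')$ and $\lds(w)=\lds(w')$.
\item \emph{\cite[Lemma~5.4]{BS}} List the entries of a tableau $T$ so that each box precedes every other box weakly northeast of it.
The resulting word is equivalent to $\row(T)$.
\item \emph{\cite{TY2}, \cite[Section~5]{GMPPRST}} A tableau of rectangular shape is equivalent to no other tableau.
\end{enumerate}
\end{thm}

The \emph{interior} of a tableau is the tableau left after deleting its first row and first column.

\begin{lem}
\label{l:interior}
Two tableaux with the same first row, the same first column, and equivalent interiors are equivalent.
\end{lem}

\begin{proof}
Read the first column from bottom to top, then the row word of the interior, then the rest of the first row.
By Theorem~\ref{t:known}(3), this word is equivalent to the row word.
\end{proof}

\subsection{Words with distinct letters}
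\label{ss:classical}
We call a tableau or skew tableau \emph{standard} if its entries are distinct, whatever the alphabet.
For a word $\pi$ with distinct letters, $P(\pi)$ denotes its Robinson--Schensted insertion tableau.
We write $\sim$ for Knuth equivalence of such words, which implies $K$-Knuth equivalence.
The following facts are classical; see~\cite{Fulton,Greene}.

\begin{enumerate}
\item[(P1)] We have $\pi\sim\pi'$ if and only if $P(\pi)=P(\pi')$, and $P(\row(T))=T$ for a standard tableau $T$.
The row and column words of a standard skew tableau are Knuth equivalent, and jeu de taquin slides preserve their class.
\item[(P2)] We have $P(\pi)|_{\leq z}=P(\pi|_{\leq z})$, and $\row(P(\pi)|_I)\sim\pi|_I$ for every interval $I$.
\item[(P3)] (Greene's theorem.) The first $j$ rows of $P(\pi)$ contain as many boxes as a largest union of $j$ increasing subsequences of $\pi$.
The same holds for columns and decreasing subsequences.
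\item[(P4)] If $R$ is a rectangle, every standard skew tableau of shape $R/\mu$ rectifies to a tableau of shape $R-\mu$.
\end{enumerate}

A letter $z$ is a \emph{descent} of $\pi$ if $z+1$ precedes $z$.
It is a descent of a standard skew tableau if $z+1$ lies in a strictly lower row than $z$.
By (P2), the word $\pi$ and the tableau $P(\pi)$ have the same descents.

\subsection{Transversals}

\begin{defn}
A \emph{transversal} of a word $w$ is a subword in which every letter of $w$ appears exactly once.
\end{defn}

For example, the transversals of $34124$ are $3412$ and $3124$.
A transversal is specified by choosing one occurrence of each letter.
Hence any subword with distinct letters extends to a transversal, and we may choose a transversal independently on disjoint sets of letters.

Our first lemma says that a relation which changes the transversals on an interval has no effect on either side of it.
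The endpoints of the interval are included in these sides, and this will be essential.

\begin{lem}
\label{l:onemove}
Suppose $w$ and $w'$ differ by one $K$-Knuth relation.
If $w|_{[e,f]}$ and $w'|_{[e,f]}$ have different sets of transversals, then
\[
w|_{\leq e}=w'|_{\leq e}\qquad\text{and}\qquad w|_{\geq f}=w'|_{\geq f}.
\]
\end{lem}

\begin{proof}
The words $aa$ and $a$ have the same subwords with distinct letters, and so do $aba$ and $bab$.
Therefore these two relations do not change the transversals of any restriction.
Each of the other relations exchanges two adjacent letters $a<c$, so it changes a restriction only if that restriction contains both $a$ and $c$.
It follows that $e\leq a<c\leq f$.
In particular, $c>e$ and $a<f$, which gives the two equalities.
\end{proof}

\begin{lem}
\label{l:repeat}
If a tableau $T$ has a repeated entry, then $\row(T)$ has transversals $\pi$ and $\pi'$ with $P(\pi)\neq P(\pi')$.
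\end{lem}

\begin{proof}
Let $z$ be the smallest repeated entry.
Every box containing $z$ is a corner of $T|_{\leq z}$, so deleting all but one of these boxes leaves a standard tableau $S$.
Extend $\row(S)$ to a transversal $\pi$ of $\row(T)$.
Then $P(\pi)|_{\leq z}=S$ by (P1) and (P2).
Keeping a different copy of $z$ gives a different $S$.
\end{proof}

\section{Cores, hooks, and equivalent tableaux}
\label{s:construct}

Fix $k\geq 3$.
For $m\geq 0$, let $R_m$ be the rectangle with $h_m=m+3$ rows and $\ell_m=m+k+1$ columns.
We identify $R_{m-1}$ with the interior of $R_m$.

\subsection{The tableaux $X_m$ and $Y_m$}
The \emph{core} is an interval $A_0$ of letters
\[
x<x'<u_1<\cdots<u_k<s<t<v_1<\cdots<v_{k-1}.
\]
We define two standard tableaux on $A_0$ by listing their rows:
\[
Y_0=\begin{array}{llllll}
x&u_1&u_2&u_3&\cdots&u_k\\
x'&s&v_1&v_2&\cdots&v_{k-1}\\
t
\end{array}
\qquad
X_0=\begin{array}{llllll}
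x&u_1&u_2&\cdots&u_{k-1}&u_k\\
x'&s&v_2&\cdots&v_{k-1}\\
t&v_1
\end{array}
\]
For $m\geq 1$, the $m$th \emph{hook} is an interval $H_m$ of letters
\[
p_1<\cdots<p_k<q_1<\cdots<q_{m+2}<y_1<\cdots<y_{m+1}
\]
lying immediately below $A_{m-1}$, and we set $A_m=H_m\cup A_{m-1}$.
The symbols $p_i$, $q_i$, and $y_i$ will always refer to the hook under discussion.

\begin{defn}
For $m\geq 1$, the tableau $Y_m$ has first row $p_1\cdots p_k\,y_1\cdots y_{m+1}$, first column $p_1,q_1,\ldots,q_{m+2}$, and interior $Y_{m-1}$.
The tableau $X_m$ has the same first row and first column, and interior $X_{m-1}$.
We set $Y=Y_{k-1}$, $X=X_{k-1}$, and $R=R_{k-1}$, and we number the letters starting from $1$.
\end{defn}

Thus $Y_m$ has shape $R_m-(k)$, while $X_m$ has shape $R_m-(k-1,1)$.
The last row of $X_m$ has $m+2$ boxes.

\begin{ex}
\label{ex:Y}
For $k=3$, we have $H_2=[1,10]$, $H_1=[11,18]$, $A_0=[19,27]$, and
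\[
Y=\begin{ytableau}
1&2&3&8&9&10\\
4&11&12&13&17&18\\
5&14&19&21&22&23\\
6&15&20&24&26&27\\
7&16&25
\end{ytableau}\ .
\]
The tableau $X$ is the one shown in the introduction.
\end{ex}

\subsection{Moving a letter of the core}
Apart from Knuth relations and Lemma~\ref{l:interior}, all of our equivalences come from one identity on four letters.
The equivalence $3124\equiv 34124$ contained in it appears in~\cite{PP}.

\begin{lem}
\label{l:four}
If $a<b<c<d$, then $cdabd\equiv cabd\equiv acdb\equiv acdab$.
\end{lem}

\begin{proof}
We have
\begin{align*}
cabd&\equiv acbd\equiv acdb,\\
cdabd&\equiv cadbd\equiv cabdb\equiv acbdb\equiv acdbb\equiv acdb,\\
cabd&\equiv ccabd\equiv cacbd\equiv cacdb\equiv acadb\equiv acdab.\qedhere
\end{align*}
\end{proof}

\begin{prop}
\label{p:core}
For every $m\geq 0$, we have $X_m\equiv Y_m$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:interior}, we may assume $m=0$.
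Write $1,\ldots,7$ for the letters $x,x',u_1,u_2,s,t,v_1$.
The first three columns of $Y_0$ have column word $6215374$.
Applying Lemma~\ref{l:four} to the underlined factors gives
\[
6215374\ \sim\ \underline{6257}134\ \equiv\ 26725134\ \sim\ \underline{26723}154\ \equiv\ 2673154\ \sim\ 6217534.
\]
For the middle step, note that $25134\sim 23154$.
Therefore the column word of $Y_0$ is equivalent to
\[
(t\,x'x)(v_1\,s\,u_1)\,u_2\,(v_2u_3)\cdots(v_{k-1}u_k).
\]
Now apply $u_iv_iu_{i+1}\equiv v_iu_iu_{i+1}$ for $i=2,\ldots,k-1$ in turn.
The result is the column word of $X_0$.
\end{proof}

\subsection{Repeating a letter of a hook}
For $0\leq i\leq k$, let $Y_m^{(i)}$ be the skew tableau obtained from $Y_m$ by $i$ ordinary reverse slides.
These begin at the $i$ leftmost empty boxes in the last row of $R_m$, taken from left to right.
By (P4), the inner shape of $Y_m^{(k)}$ is the single row $(k)$.
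Hence the inner shape of $Y_m^{(i)}$ is $(i)$.

\begin{lem}
\label{l:slides}
Let $m\geq 1$ and $0\leq i\leq k-1$.
In $Y_m^{(i)}$, the letters of $A_{m-1}$ form $Y_{m-1}^{(i)}$ inside $R_{m-1}$.
The first row consists of $i$ empty boxes followed by $p_{i+1}\cdots p_k\,y_1\cdots y_{m+1}$, and the second row begins with $p_1\cdots p_i\,q_1$.
The letters $q_2,\ldots,q_{m+2}$ have not moved.
\end{lem}

\begin{proof}
This is clear for $i=0$.
Assume it for some $i\leq k-2$ and perform the next slide.
The letters of $A_{m-1}$ exceed those of $H_m$, so the empty box first follows the corresponding slide of $Y_{m-1}^{(i)}$ and arrives at $(2,i+2)$.
There it has $q_1$ on its left and $p_{i+2}$ above it, so $q_1$ moves right.
The empty box now has $p_{i+1}$ above it and, if $i>0$, has $p_i$ on its left.
Thus $p_{i+1}$ moves down, and the slide ends.
\end{proof}

Let $\gamma$ be an increasing word of length $i$ whose letters are smaller than those of $A_m$.
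We write $Y_m[\gamma]$ for the standard tableau obtained by placing $\gamma$ in the inner shape of $Y_m^{(i)}$.
It has shape $R_m-(k-i)$.

\begin{lem}
\label{l:hook}
Let $m\geq 1$, and let $\gamma$ have length $i\leq k-2$.
Define $T^+$ to have the same first row and first column as $T=Y_m[\gamma]$, and to have interior $Y_{m-1}[\gamma^+]$, where $\gamma^+$ is the word $p_1\cdots p_i\,q_1y_1$ with its first letter removed.
Then $T^+$ is an increasing tableau and $T^+\equiv T$.
\end{lem}

\begin{proof}
The second row of $T^+$ begins with $p_1\cdots p_i\,q_1y_1$.
The new copy of $y_1$ lies below $p_{i+2}$, so Lemma~\ref{l:slides} shows that $T^+$ is increasing.

Let $\beta$ be the first row of $Y_{m-1}^{(k)}$, which has $m$ letters.
Let $\alpha$ be either $p_1\cdots p_i\,q_1$ or $p_1\cdots p_i\,q_1y_1$.
We form a standard skew tableau in rows $2,\ldots,h_m$ of $R_m$ as follows.
Place $Y_{m-1}^{(k)}$ in $R_{m-1}$, place $q_2,\ldots,q_{m+2}$ in rows $3,\ldots,h_m$ of the first column, and place $\alpha$ immediately to the left of $\beta$.
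Its row word is $B\alpha\beta$, where $B$ does not depend on the choice of $\alpha$.

In each forward slide of this skew tableau, the empty box passes through all of $\alpha$, because the letter to its right is smaller than the letter below it.
The slide then continues as a forward slide of the letters of $A_{m-1}$.
After $k+1-|\alpha|$ slides, the word $\alpha$ starts in the first column and the letters of $A_{m-1}$ form $Y_{m-1}^{(|\alpha|-1)}$.
We have therefore reached rows $2,\ldots,h_m$ of $T$ or of $T^+$, according to the choice of $\alpha$.
Setting $\xi=\gamma\,p_{i+1}\cdots p_{k-2}$ and $\delta=y_2\cdots y_{m+1}$, we obtain
\begin{align*}
\row(T)&\equiv B\,p_1\cdots p_i\;q_1\;\beta\;\xi\,p_{k-1}p_k\,y_1\,\delta,\\
\row(T^+)&\equiv B\,p_1\cdots p_i\;q_1y_1\;\beta\;\xi\,p_{k-1}p_k\,y_1\,\delta.
\end{align*}

If $\omega_1\omega_2\omega_3$ is an increasing word and $|\omega_3|\leq|\omega_2|$, then $\omega_3\omega_1\omega_2\sim\omega_1\omega_3\omega_2$.
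Indeed, both words insert to the tableau with rows $\omega_1\omega_2$ and $\omega_3$.
We use this first with $\omega_3=\beta$ and $\omega_2=\delta$.
We then use it with $\omega_3$ equal to $q_1$ or $q_1y_1$, and with $\omega_2=p_{k-1}p_k$.
This gives
\begin{align*}
\row(T)&\equiv B\,p_1\cdots p_i\;\xi\;(q_1\,p_{k-1}p_k\,y_1)\;\beta\,\delta,\\
\row(T^+)&\equiv B\,p_1\cdots p_i\;\xi\;(q_1y_1\,p_{k-1}p_k\,y_1)\;\beta\,\delta.
\end{align*}
The factors in parentheses are equivalent by Lemma~\ref{l:four}.
\end{proof}

\begin{prop}
\label{p:shapes}
The set $\Sigma(Y)$ contains $R-(k-1,1)$ and $R-(j)$ for $1\leq j\leq k$.
\end{prop}

\begin{proof}
The first shape is that of $X$, so it occurs by Proposition~\ref{p:core}.
For the others, let $\gamma$ have length $i$, and suppose $0\leq d\leq m$ and $i+d\leq k-1$.
We claim that $Y_m[\gamma]$ is equivalent to a tableau of shape $R_m-(k-i-d)$ with the same first row and first column.

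There is nothing to prove for $d=0$.
If $d\geq 1$, then $m\geq 1$ and $i\leq k-2$, so we may pass to the tableau $T^+$ of Lemma~\ref{l:hook}.
By induction, its interior $Y_{m-1}[\gamma^+]$ is equivalent to a tableau of shape $R_{m-1}-(k-i-d)$ with the same first row and first column.
Substituting this tableau for the interior keeps the filling increasing, and it preserves the class by Lemma~\ref{l:interior}.
This proves the claim.
Now take $m=k-1$, $i=0$, and $d=k-j$.
\end{proof}

For $k=3$ and $j=1$, this procedure turns the tableau $Y$ of Example~\ref{ex:Y} into the tableau $Z$ of the introduction.

\section{Active hooks and the missing shapes}
\label{s:exclude}

Let $\C$ be the $K$-Knuth class of $\row(Y)$.
By Theorem~\ref{t:known}(1) and (2), every $w\in\C$ satisfies
\begin{equation}
\label{e:bounds}
\lis(w|_{A_m})=\lis(w|_{H_m})=\ell_m\qquad\text{and}\qquad \lds(w|_{A_m})=\lds(w|_{H_m})=h_m,
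\end{equation}
where the terms involving $H_m$ are omitted for $m=0$.
Thus $P(\pi)$ fits inside $R_m$ for every transversal $\pi$ of $w|_{A_m}$ or of $w|_{H_m}$.

The same reasoning applies to an interval $\{z,z+1\}$.
If $z$ is a descent of $Y$, then $\lis(w|_{\{z,z+1\}})=1$, so every $z+1$ in $w$ precedes every $z$.
Otherwise, every $z$ precedes every $z+1$.
Consequently, \emph{all transversals of words in $\C$ have the same descents as $Y$}.
The descents internal to a hook are $p_k,q_1,\ldots,q_{m+1}$, and those internal to the core are $x$, $u_k$, and $s$.

\subsection{Transversals of the hooks and the core}
For a transversal $\sigma$ of $w|_{H_m}$, we call $\ell_m-\lis(\sigma)$ its \emph{defect}.

\begin{lem}
\label{l:hooktrans}
Let $w\in\C$ and $1\leq m\leq k-1$.
\begin{enumerate}
\item If a transversal $\sigma$ of $w|_{H_m}$ has defect $j$, then $P(\sigma)$ is obtained from $Y_m|_{H_m}$ by moving $y_1,\ldots,y_j$ to the second row.
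\item Some transversal of $w|_{H_m}$ has defect $0$.
If some transversal has positive defect, then some transversal has defect $1$.
\end{enumerate}
\end{lem}

\begin{proof}
The descents force $p_1,\ldots,p_k$ into the first row of $P(\sigma)$.
They also force the $h_m$ letters $p_k,q_1,\ldots,q_{m+2}$ into successively lower rows, so $q_i$ occupies $(i+1,1)$.
The only boxes of $R_m$ then available for $y_1$ are $(1,k+1)$ and $(2,2)$.
Each $y_{i+1}$ lies weakly above $y_i$, so an initial segment of the $y_i$ goes to the second row and the rest go to the first.
This proves (1), since the first row has length $\lis(\sigma)$.

By \eqref{e:bounds}, a longest increasing subsequence of $w|_{H_m}$ extends to a transversal of defect $0$.
Any two transversals are connected by changing the chosen occurrence of one letter at a time.
Each such change alters the defect by at most one, which proves (2).
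\end{proof}

\begin{lem}
\label{l:coretrans}
Let $S$ be a standard skew tableau on $A_0$ that fits inside $R_0$ and has the same descents as $Y_0$.
\begin{enumerate}
\item If the inner shape of $S$ is empty, then $S=Y_0$ or $S=X_0$.
\item If the inner shape of $S$ is $(1)$, then $S$ rectifies to $Y_0$ if and only if $x$ lies in the second row of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
We place the letters in increasing order.
In (1), the letters $x$ and $x'$ occupy $(1,1)$ and $(2,1)$.
Since $x'$ is not a descent, $u_1$ occupies $(1,2)$, and then the $u_i$ fill the first row.
As $u_k$ and $s$ are descents, $s$ occupies $(2,2)$ and $t$ occupies $(3,1)$.
Now $v_1$ occupies $(2,3)$ or $(3,2)$.
In either case the remaining $v_i$ lie in the second row, so $S$ is $Y_0$ or $X_0$.

For (2), suppose first that $x$ occupies $(2,1)$.
Then $x'$ occupies $(3,1)$, and the $u_i$ again fill the first row.
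Next, $s$ and $t$ occupy $(2,2)$ and $(3,2)$.
The only box available for $v_1$ is $(2,3)$, so
\[
S=\begin{array}{lllll}
\cdot&u_1&u_2&\cdots&u_k\\
x&s&v_1&\cdots&v_{k-1}\\
x'&t
\end{array}
\]
This is $Y_0^{(1)}$, which rectifies to $Y_0$.
Conversely, if $S$ rectifies to $Y_0$, then $S$ is a reverse slide of $Y_0$ inside $R_0$.
Such a slide must begin at $(3,2)$, so $S=Y_0^{(1)}$.
\end{proof}

By Lemma~\ref{l:coretrans}(1), every transversal of $w|_{A_0}$ inserts to $Y_0$ or to $X_0$.
The next lemma lets us pass through hooks of defect $0$.

\begin{lem}
\label{l:pass}
Let $i\in\{0,1\}$, and let $S$ be a standard skew tableau on $A_m$ that fits inside $R_m$ and has inner shape $(i)$.
Suppose that $\row(S)|_{H_n}$ inserts to $Y_n|_{H_n}$ for $1\leq n\leq m$.
Then $S|_{A_n}$ fits inside $R_n$ and has inner shape $(i)$ there, for $0\leq n\leq m$.
\end{lem}

\begin{proof}
Assume $m\geq 1$.
The word $\row(S)|_{H_m}$ has an increasing subsequence of length $\ell_m$ and a decreasing subsequence of length $h_m$.
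Hence the letters of $H_m$ meet every column and every row of $R_m$.
Together with the inner shape, they form a straight shape with $h_m+\ell_m-1+i$ boxes.
This shape must consist of the first row and first column of $R_m$, along with $(2,2)$ if $i=1$.
The claim for $n=m-1$ follows, and induction gives the rest.
\end{proof}

\begin{cor}
\label{c:plain}
Let $w\in\C$, and let $\pi$ be a transversal of $w|_{A_m}$ with defect $0$ on every hook.
Then $P(\pi)=Y_m$ if $P(\pi|_{A_0})=Y_0$, and $P(\pi)=X_m$ if $P(\pi|_{A_0})=X_0$.
\end{cor}

\begin{proof}
By Lemma~\ref{l:hooktrans}(1), we may apply Lemma~\ref{l:pass} to $P(\pi)$ with $i=0$.
The restriction of $P(\pi)$ to each hook, or to the core, then has straight shape in its own rectangle.
By (P2), it equals the insertion tableau of the corresponding restriction of $\pi$.
\end{proof}

\subsection{The core and the hooks exclude each other}

\begin{defn}
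Let $w\in\C$.
The hook $H_m$ is \emph{active} in $w$ if some transversal of $w|_{H_m}$ has positive defect.
The core is \emph{active} in $w$ if some transversal of $w|_{A_0}$ inserts to $X_0$.
\end{defn}

By Lemma~\ref{l:hooktrans}(1) and (P2), the hook $H_m$ is active exactly when some transversal of $w|_{[p_1,y_1]}$ inserts to a tableau with $y_1$ in its second row.
For example, both hooks are active in the row word of the tableau $Z$ from the introduction, and the core is active in the row word of $X$.

\begin{thm}
\label{t:exclusion}
There is no word in $\C$ in which the core and a hook are both active.
\end{thm}

\begin{proof}
Nothing is active in $\row(Y)$.
If the theorem fails, there are therefore words $w,w'\in\C$ differing by one relation such that the statement holds for $w$, while the core and some hook $H_m$ are both active in $w'$.
We consider two cases.

\medskip
\noindent\textbf{Case 1:} The core is not active in $w$.

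The words $w|_{A_0}$ and $w'|_{A_0}$ have different transversals, so $w|_{\leq x}=w'|_{\leq x}$ by Lemma~\ref{l:onemove}.
Using Lemma~\ref{l:hooktrans}(2), choose a transversal $\pi'$ of $w'|_{A_m}$ that has defect $1$ on $H_m$, has defect $0$ on $H_1,\ldots,H_{m-1}$, and satisfies $P(\pi'|_{A_0})=X_0$.
Then choose a transversal $\pi$ of $w|_{A_m}$ with $\pi|_{\leq x}=\pi'|_{\leq x}$.
Since the core is not active in $w$, we have $P(\pi|_{A_0})=Y_0$.

Introduce a new letter $y_*$, larger than every letter of $H_m$ and smaller than every letter of $A_{m-1}$.
We append it to both words.
An increasing subsequence of $\pi y_*$ that ends in $y_*$ has its other letters in $H_m$.
As the defect is $1$, its length is at most $\ell_m$.
A decreasing subsequence that ends in $y_*$ has its other letters in $A_{m-1}$, so its length is at most $h_{m-1}+1=h_m$.
Together with \eqref{e:bounds}, this shows that $P(\pi y_*)$ fits inside $R_m$.
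The same argument applies to $P(\pi'y_*)$.

By Lemma~\ref{l:hooktrans}(1), in both tableaux the letters of $H_m\cup\{y_*\}$ fill the first row of $R_m$, its first column, and the box $(2,2)$.
The letters of $A_{m-1}$ thus form skew tableaux of inner shape $(1)$ inside $R_{m-1}$.
By Lemma~\ref{l:pass}, the core letters form skew tableaux $S$ and $S'$ of inner shape $(1)$ inside $R_0$.
These have the descents of $Y_0$, and by (P2) they rectify to $Y_0$ and $X_0$, respectively.

Lemma~\ref{l:coretrans}(2) now says that $x$ lies in the second row of $S$ but not in the second row of $S'$.
However, $\pi y_*$ and $\pi'y_*$ have the same restriction to the letters at most $x$.
By (P2), the letter $x$ occupies the same box in their insertion tableaux, a contradiction.

\medskip
\noindent\textbf{Case 2:} The core is active in $w$.

Here no hook is active in $w$.
The words $w|_{[p_1,y_1]}$ and $w'|_{[p_1,y_1]}$ therefore have different transversals, where $p_1$ and $y_1$ belong to $H_m$.
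By Lemma~\ref{l:onemove}, we have $w|_{\geq y_1}=w'|_{\geq y_1}$.
Choose a transversal $\pi'$ of $w'|_{A_m}$ such that $y_1$ lies in the second row of $P(\pi')$ and $P(\pi'|_{A_0})=X_0$.
Then choose a transversal $\pi$ of $w|_{A_m}$ with $\pi|_{\geq y_1}=\pi'|_{\geq y_1}$.
It has defect $0$ on every hook, so $P(\pi)=X_m$ by Corollary~\ref{c:plain}.
Setting $S'=P(\pi')|_{\geq y_1}$, we find from (P2) that
\[
\row(S')\ \sim\ \row(X_m)|_{\geq y_1}\ =\ \row(X_{m-1})\,y_1\cdots y_{m+1}.
\]

The last row of $X_{m-1}$ has $m+1$ boxes, so its first $m+1$ columns have length $h_m-1$.
Extending these columns by $y_1,\ldots,y_{m+1}$ gives $m+1$ disjoint decreasing subsequences of length $h_m$ in the word on the right.
By Greene's theorem and the bound $\lds(\row(S'))\leq h_m$, the word $\row(S')$ also has $m+1$ disjoint decreasing subsequences of length $h_m$.

By \eqref{e:bounds} and (P2), none of these subsequences lies entirely in $A_{m-1}$.
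Each therefore contains one of the $m+1$ letters $y_i$, and so one of them contains $y_1$.
That subsequence ends in $y_1$, the smallest letter of $S'$.
It moves to a higher row at each step and has one entry in each of the $h_m$ rows of $R_m$.
Hence $y_1$ lies in the first row of $P(\pi')$, contrary to the choice of $\pi'$.
\end{proof}

\subsection{The shapes in the class}
We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
In view of Proposition~\ref{p:shapes}, it suffices to show that every tableau $T\equiv Y$ other than $X$ has shape $R-(j)$ for some $1\leq j\leq k$.
Let $w=\row(T)$.

We first find a transversal of $w$ that inserts to $Y$.
If the core is not active in $w$, choose a transversal with defect $0$ on every hook and apply Corollary~\ref{c:plain}.
If the core is active, then no hook is active by Theorem~\ref{t:exclusion}.
Every transversal of $w$ then inserts to $X$ or $Y$, again by Corollary~\ref{c:plain}.
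When $T$ is standard, this forces $T=Y$.
When $T$ has a repeated entry, both $X$ and $Y$ occur by Lemma~\ref{l:repeat}.

By \eqref{e:bounds}, the tableau $T$ has $k+2$ rows and $2k$ columns.
The first $k+1$ rows of $Y$ have length $2k$, so Greene's theorem gives $k+1$ disjoint increasing subsequences of length $2k$ in $w$.
Each of them meets every column of $T$.
Thus every column has at least $k+1$ boxes, and $T$ has shape $R-(j)$ for some $j\geq 0$.
Since $T$ contains every letter of $Y$, we have $j\leq k$.
Finally, $j\neq 0$ by Theorem~\ref{t:known}(4).
\end{proof}

Corollary~\ref{c:false} follows, the omitted shapes being $R-(j,1)$ for $1\leq j\leq k-2$.

\begin{remark}
The obstruction in Theorem~\ref{t:exclusion} is not visible in the hooks or the core separately.
For $k=3$, consider
\[
W=\begin{ytableau}
1&2&3&8&9&10\\
4&8&12&13&17&18\\
5&11&14&19&22&23\\
6&15&20&21&24\\
7&16&25&26&27
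\end{ytableau}\ ,
\]
which has the missing shape and the same first row and first column as $Y$.
Its restriction to $[1,18]$ agrees with that of the tableau obtained by applying Lemma~\ref{l:hook} once to $Y$.
Its restriction to $[11,27]$ rectifies to $X_1$.
Hence $W$ and $Y$ have equivalent restrictions to both of these overlapping intervals, although $W\not\equiv Y$.
\end{remark}

\end{document}
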